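\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\setlist[enumerate]{label=\textup{(\roman*)},itemsep=0.3ex}

\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cF}{\mathcal F}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\V}{\mathcal V}
\newcommand{\I}{\mathcal I}
\newcommand{\dD}{\mathbb D}
\newcommand{\fm}{\mathfrak m}
\newcommand{\two}{\mathbf 2}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Cat}{\mathbf{Cat}}
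\newcommand{\Span}{\mathbb S\mathrm{pan}}
\newcommand{\Rel}{\mathbb R\mathrm{el}}
\newcommand{\Mod}{\mathbb M\mathrm{od}}
\newcommand{\Prof}{\mathbb P\mathrm{rof}}
\newcommand{\pro}{\nrightarrow}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\iso}{\mathrm{iso}}
\newcommand{\all}{\mathrm{all}}
\DeclareMathOperator{\src}{src}
\DeclareMathOperator{\tgt}{tgt}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\id}{id}

\title{The Classification of Double Orthogonal Factorization Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the lax, colax and pseudo double orthogonal factorization systems on an arbitrary fibrant double category. Each is determined by a factorization system on arrows and one on globular cells, and we find the exact conditions relating the two. We then solve these conditions in the standard examples. The pseudo systems on spans are the left exact localizations, those on relations in a topos are the closed subtoposes, and those on algebras and bimodules over a commutative ring are its idempotent ideals. Profunctors carry only the two trivial pseudo systems, and we determine which factorization systems on categories have a lax or a colax extension. In particular, a factorization system on arrows need not extend at all, which corrects an earlier existence statement. Finally, we draw consequences for double fibrations and for weak factorization systems.
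\end{abstract}

\noindent\textbf{Keywords:} double categories, factorization systems, localizations, bimodules, profunctors

\noindent\textbf{MSC Classification:} 18N10, 18A32, 18D60, 18E35, 18B10

\section{Introduction}

An orthogonal factorization system (OFS) \cite{FK} tells us what the image of a morphism is. The corresponding notion for double categories was introduced by Aberl\'e, Caviglia, Kukla, Maldonado, Mesiti, Pronk and Ralaivaosaona \cite{DOFS}. A \emph{double orthogonal factorization system} (DOFS) consists of an OFS on arrows and an OFS on cells, whose classes are preserved by the source, target and unit functors. It is \emph{lax} if the right class of cells is closed under vertical composition, \emph{colax} if the left class is, and \emph{pseudo} if both are. These authors show that DOFS are algebras for squaring monads and that they lift along double fibrations. They also raise the question of which OFS on arrows extend to a DOFS, and in what ways, and they study it through examples on spans, relations, bimodules and profunctors.

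In this paper we answer this question for every fibrant double category. In such a double category an arrow $f$ has a companion $f_*$ and a conjoint $f^*$, which are adjoint; we write $\eta_f$ and $\eps_f$ for the unit and the counit. Suppose that an OFS $(\cE,\cM)$ is given on each category of proarrows $A\pro B$ and globular cells. We call this family \emph{left-stable} if whiskering by proarrows preserves $\cE$ and restriction preserves $\cM$, and \emph{right-stable} if whiskering preserves $\cM$.

\begin{theorem}[Theorem~\ref{thm:main}]
Let $(\cL,\cR)$ be an OFS on the arrows of a fibrant double category. Its lax extensions correspond bijectively to the right-stable families $(\cE,\cM)$ such that
\[\eps_\ell\in\cE\quad\text{and}\quad\eta_r,\eps_r\in\cM\qquad\text{for all }\ell\in\cL,\ r\in\cR.\]
Its colax extensions correspond bijectively to the left-stable families such that
\[\eta_\ell,\eps_\ell\in\cE\quad\text{and}\quad\eta_r\in\cM\qquad\text{for all }\ell\in\cL,\ r\in\cR.\]
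\end{theorem}

Most of the paper is devoted to solving these conditions. In the pseudo case, which is the default notion in \cite{DOFS}, the solutions turn out to be classical objects.

\begin{theorem}[Theorems~\ref{thm:span}, \ref{thm:ring}, \ref{thm:vprof} and Corollaries~\ref{cor:topos}, \ref{cor:prof}]\leavevmode
\begin{enumerate}
\item For a finitely complete category $\C$, the pseudo DOFS on $\Span(\C)$ correspond bijectively to the left exact localizations of $\C$.
\item For an elementary topos $\C$, the pseudo DOFS on $\Rel(\C)$ correspond bijectively to the closed subtoposes of $\C$.
\item For a commutative ring $k$, the pseudo DOFS on the double category of $k$-algebras and bimodules correspond bijectively to the idempotent ideals of $k$. The right class consists of the almost isomorphisms.
\item For any B\'enabou cosmos $\V$, an OFS on $\V$-categories extends to a pseudo DOFS on $\V$-profunctors if and only if one of its classes consists of Morita equivalences. For $\V=\Set$ only the two trivial systems do so.
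\end{enumerate}
\end{theorem}

Thus sheaf theory and almost ring theory are what a single definition produces on spans and on bimodules. We also determine the lax DOFS on spans and on relations, the colax DOFS on bimodules and on enriched profunctors over a general base, and all three flavours on spans of sets, on $k$-algebras and on ordinary profunctors. The last case rests on a statement of independent interest: on profunctors there are exactly five right-stable families. For colax systems on spans and relations over a general base, and for lax systems on bimodules and profunctors over a general base, we have no description beyond Theorem~\ref{thm:main}.

The classification corrects the picture in \cite[Section 5]{DOFS}. It is stated there that on a fibrant double category every OFS on arrows has two extreme extensions, built from extension and restriction cells. These constructions satisfy all the axioms but one: the unit functor need not preserve both classes. Corollary~\ref{cor:extn} says exactly when it does. The failure cannot be repaired by another construction. For instance, neither the comprehensive factorization system nor the (strong epi, mono) system on $\Cat$ has any lax or colax extension to profunctors.

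We build on the following earlier work. The construction of a factorization system on the total category of a bifibration is due to Stanculescu \cite{Sta}, and Cagne and Melli\`es \cite{CM} describe the model structures on a total category that restrict to the fibres. Proposition~\ref{prop:pairs} is the orthogonal form of these results. The relation between localizations and factorization systems is due to Cassidy, H\'ebert and Kelly \cite{CHK}. It is well known that an OFS compatible with a tensor product lifts to algebraic and enriched structures; see \cite{LW} for such systems and \cite[Appendix B]{LMRSW} for a general lifting theorem. Our theorems on bimodules and profunctors show that every colax DOFS arises from such a lifting on globular cells. Schultz \cite{Sch} constructs one particular OFS on the arrows of an exact equipment, and Hoshino and Nasu \cite{HN} build double categories out of an OFS.

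\subsection*{Outline of the paper}

Section~\ref{sec:prelim} collects what we need about OFS and fibrant double categories. Section~\ref{sec:main} proves the classification theorem and its first general consequences. Section~\ref{sec:mod} treats bimodules, with spans as a dual special case. Section~\ref{sec:rel} treats relations and Section~\ref{sec:prof} treats profunctors. Section~\ref{sec:fib} applies the results to double fibrations and to weak factorization systems.

\subsection*{Notation}

A (pseudo) double category $\dD$ has a category $\D_0$ of objects and arrows, a category $\D_1$ of proarrows and cells, and structure functors $\src$, $\tgt$, $i$ and $\otimes$. As in \cite{DOFS}, we call $\otimes$ vertical composition. The composite of $P\colon A\pro B$ and $Q\colon B\pro C$ is written $P\otimes Q$, and coherence isomorphisms are suppressed. We put $U_A=i(A)$ and $U_f=i(f)$. A cell $\alpha$ lies \emph{over} the pair $(\src\alpha,\tgt\alpha)$, and it is \emph{globular} if these arrows are identities. The proarrows $A\pro B$ and globular cells form a category $\dD(A,B)$. We write $\C^\to$ for the arrow category of $\C$, and $\two$ for the category $0\to1$.

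\section{Factorization systems and fibrant double categories}\label{sec:prelim}

In this section we recall the basic properties of OFS and the definition of a DOFS. We then fix our notation for companions and conjoints.

Two classes of morphisms that are closed under composition with isomorphisms form an OFS $(\cL,\cR)$ if and only if every morphism factors as $r\ell$ with $\ell\in\cL$ and $r\in\cR$, and every commutative square from a member of $\cL$ to a member of $\cR$ has a unique diagonal.

\begin{lemma}\label{lem:basic}
Let $(\cL,\cR)$ be an OFS on $\C$.
\begin{enumerate}
\item Each class is the orthogonal complement of the other, and $\cL\cap\cR$ is the class of isomorphisms. An OFS $(\cL',\cR')$ with $\cL'\subseteq\cL$ and $\cR'\subseteq\cR$ equals $(\cL,\cR)$.
\item The class $\cR$ is closed under retracts, pullbacks, and pointwise limits in $\C^\to$. If $gf,g\in\cR$ then $f\in\cR$. The duals hold for $\cL$.
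\item A left adjoint between categories with an OFS preserves left classes if and only if its right adjoint preserves right classes.
\item A jointly conservative family of functors which preserve both classes jointly reflects both classes.
\end{enumerate}
\end{lemma}

\begin{proof}
The first three statements are standard \cite{FK}. For (iv), suppose that every functor $F$ of the family sends $f=r\ell$ to the left class. Then each $Fr$ lies in both classes, so $r$ is invertible. The other case is dual.
\end{proof}

We refer to the last implication in (ii), and to its dual, as \emph{cancellation}. A \emph{localization} of a finitely complete category is a replete, full, reflective subcategory whose reflector is left exact.

\begin{theorem}[\cite{CHK}]\label{thm:chk}
For an OFS $(\cL,\cR)$ on a finitely complete category $\C$, the following are equivalent:
\begin{enumerate}
\item $\cL$ is closed under finite limits in $\C^\to$;
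\item $\cL$ is stable under pullback, and $gf,g\in\cL$ imply $f\in\cL$;
\item $\cL$ is the class of morphisms inverted by the reflector $a$ of a localization.
\end{enumerate}
This gives a bijection between such OFS and localizations. The unit $X\to aX$ is the left factor of $X\to1$, and the right factor of $f\colon X\to Y$ is the pullback of $af$ along $Y\to aY$. In particular, $f\in\cR$ if and only if its naturality square for the unit is a pullback.
\end{theorem}

Here (i) is a reformulation which we will find convenient. It clearly follows from (iii). It implies (ii) because, in $\C^\to$, a pullback of $\ell$ is the limit of a cospan $\ell\to\id\leftarrow\id$, and $f$ is the limit of a cospan $gf\to g\leftarrow\id$.

\begin{example}\label{ex:set}
There are exactly four OFS on $\Set$ \cite[Examples 14.2]{AHS}. Three of them are $(\iso,\all)$, (surjections, injections) and $(\all,\iso)$. In the fourth, the left class consists of the maps $X\to Y$ for which $X$ is empty only if $Y$ is, and the right class consists of the bijections and the maps with empty domain. Every left class except $\iso$ contains $2\to1$. The map $\varnothing\to1$ lies in the right class, except in $(\all,\iso)$.
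\end{example}

\begin{definition}[{\cite[Definition 3.13 and Proposition 3.15]{DOFS}}]\label{def:dofs}
A \emph{compatible pair} on $\dD$ consists of an OFS $(\cL,\cR)$ on $\D_0$ and an OFS $(\cL_1,\cR_1)$ on $\D_1$ such that $\src$ and $\tgt$ preserve both classes. It is a \emph{lax DOFS} if $i$ preserves both classes and $\cR_1$ is closed under $\otimes$. It is a \emph{colax DOFS} if $i$ preserves both classes and $\cL_1$ is closed under $\otimes$. It is a \emph{pseudo DOFS} if it is both. We say that it \emph{extends} $(\cL,\cR)$.
\end{definition}

The term ``compatible pair'' is ours. In \cite{DOFS} a DOFS also comes with chosen factorizations, which are trivial on identities and strictly preserved by $\src$, $\tgt$ and $i$. In a fibrant double category such a choice always exists \cite[Proposition 5.1]{DOFS}, so we identify a DOFS with its classes.

Recall that $\dD$ is \emph{fibrant} if $(\src,\tgt)\colon\D_1\to\D_0\times\D_0$ is a bifibration. We use the following facts from \cite[Sections 4 and 5]{Shu}. Each arrow $f\colon A\to B$ has a companion $f_*\colon A\pro B$ and a conjoint $f^*\colon B\pro A$. They come with opcartesian cells
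\[c_f\colon U_A\to f_*\ \text{ over }(1,f),\qquad c'_f\colon U_A\to f^*\ \text{ over }(f,1),\]
and cartesian cells
\[d_f\colon f_*\to U_B\ \text{ over }(f,1),\qquad d'_f\colon f^*\to U_B\ \text{ over }(1,f),\]
such that $d_fc_f=U_f=d'_fc'_f$. The globular cells
\[\eta_f=c_f\otimes c'_f\colon U_A\to f_*\otimes f^*,\qquad\eps_f=d'_f\otimes d_f\colon f^*\otimes f_*\to U_B\]
are the unit and counit of an adjunction. We call $f$ a \emph{Morita equivalence} if both are invertible.

For a pair of arrows $u=(f,g)$, extension and restriction along $u$ are given by
\[\ext_uP=f^*\otimes P\otimes g_*,\qquad\res_uQ=f_*\otimes Q\otimes g^*,\]
with opcartesian cell $c'_f\otimes P\otimes c_g$ and cartesian cell $d_f\otimes Q\otimes d'_g$. We have $\ext_u\dashv\res_u$. A cell $\alpha\colon P\to Q$ over $u$ corresponds to globular cells
\[\alpha^\sharp\colon\ext_uP\to Q,\qquad\alpha^\flat\colon P\to\res_uQ.\]
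If $\beta\colon Q\to Q'$ lies over $v$, then
\begin{equation}\label{eq:sharp}
(\beta\alpha)^\sharp=\beta^\sharp\circ\ext_v(\alpha^\sharp),\qquad(\beta\alpha)^\flat=\res_u(\beta^\flat)\circ\alpha^\flat,\qquad U_f^\sharp=\eps_f,\qquad U_f^\flat=\eta_f.
\end{equation}

Replacing $\D_0$ and $\D_1$ by their opposites gives another fibrant double category. This duality exchanges left and right classes, extension and restriction, $\eta$ and $\eps$, and lax and colax DOFS.

\section{The DOFS over a given arrow OFS}\label{sec:main}

In this section $\dD$ is a fibrant double category. We first describe all compatible pairs, and then translate each remaining axiom of a DOFS separately.

\begin{definition}
A \emph{local OFS} $(\cE,\cM)$ on $\dD$ is a family of OFS $(\cE_{A,B},\cM_{A,B})$ on the categories $\dD(A,B)$ such that restriction functors preserve $\cM$; equivalently, extension functors preserve $\cE$. It is \emph{left-stable} (respectively, \emph{right-stable}) if all \emph{whiskering} functors $P\otimes-\otimes Q$ preserve $\cE$ (respectively, $\cM$).
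\end{definition}

Since restrictions and extensions are whiskerings, any family of OFS whose right class is preserved by whiskering is a right-stable local OFS.

\begin{proposition}\label{prop:pairs}
Let $(\cL,\cR)$ be an OFS on $\D_0$. Taking the globular cells in $\cL_1$ and $\cR_1$ gives a bijection from the compatible pairs extending $(\cL,\cR)$ to the local OFS on $\dD$. Its inverse is given by
\begin{equation}\label{eq:classes}
\begin{aligned}
\cL_1&=\{\alpha:\src\alpha,\tgt\alpha\in\cL\text{ and }\alpha^\sharp\in\cE\},\\
\cR_1&=\{\alpha:\src\alpha,\tgt\alpha\in\cR\text{ and }\alpha^\flat\in\cM\}.
\end{aligned}
\end{equation}
\end{proposition}

\begin{proof}
In this proof $\ell$ and $r$ denote pairs of arrows in $\cL$ and in $\cR$.

Let $(\cE,\cM)$ be a local OFS. By \eqref{eq:sharp}, the classes \eqref{eq:classes} are closed under composition, and they contain the invertible cells. A cell $P\to Q$ over $r\ell$ is a composite
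\[P\to\ext_\ell P\to\res_rQ\to Q\]
whose middle cell is globular. Factoring that cell in $(\cE,\cM)$ gives a factorization in $(\cL_1,\cR_1)$.

For orthogonality, consider a square $\rho\alpha=\beta\lambda$ with $\lambda\colon P\to Q$ in $\cL_1$ over $\ell$ and $\rho\colon X\to Y$ in $\cR_1$ over $r$. Its boundary square in $\D_0\times\D_0$ has a unique diagonal $w$, and any diagonal of the square of cells lies over $w$. The cells $\alpha$ and $\beta$ lie over $w\ell$ and $rw$, so they correspond to the horizontal sides of a commutative square of globular cells
\begin{equation}\label{eq:square}
\begin{array}{ccc}
\ext_\ell P&\longrightarrow&\res_wX\\
{\scriptstyle\lambda^\sharp}\big\downarrow\phantom{\scriptstyle\lambda^\sharp}&&\phantom{\scriptstyle\res_w(\rho^\flat)}\big\downarrow{\scriptstyle\res_w(\rho^\flat)}\\
Q&\longrightarrow&\res_w\res_rY.
\end{array}
\end{equation}
Diagonals of the original square over $w$ correspond bijectively to globular diagonals of \eqref{eq:square}. There is exactly one, since $\lambda^\sharp\in\cE$ and $\res_w(\rho^\flat)\in\cM$. So \eqref{eq:classes} is a compatible pair, and its globular cells are $\cE$ and $\cM$.

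Conversely, let $(\cL_1,\cR_1)$ be part of a compatible pair, and let $\cE$ and $\cM$ consist of the globular cells in its classes. Factor a globular cell as $\rho\lambda$. The boundaries of $\lambda$ and $\rho$ factor identities, so they are invertible. An opcartesian cell $\kappa$ out of the middle proarrow over the boundary of $\rho$ is therefore invertible, and $(\rho\kappa^{-1})(\kappa\lambda)$ is a globular factorization. A diagonal of a square of globular cells is globular. Hence $(\cE,\cM)$ is an OFS on each $\dD(A,B)$. For a globular cell $\varphi$, the cell $\res_u\varphi$ is a pullback of $\varphi$ in $\D_1$, along a cartesian cell. So $(\cE,\cM)$ is a local OFS.

An opcartesian cell over $\ell$ is orthogonal to every cell over any $r$: one lifts the boundary and then uses the universal property. So it lies in $\cL_1$. Dually, cartesian cells over $r$ lie in $\cR_1$. The classes \eqref{eq:classes} are thus contained in $\cL_1$ and $\cR_1$, and they are equal to them by Lemma~\ref{lem:basic}(i).
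\end{proof}

\begin{proposition}\label{prop:four}
Consider a compatible pair with arrow OFS $(\cL,\cR)$ and local OFS $(\cE,\cM)$.
\begin{enumerate}
\item The functor $i$ preserves the left class if and only if $\eps_\ell\in\cE$ for all $\ell\in\cL$.
\item The functor $i$ preserves the right class if and only if $\eta_r\in\cM$ for all $r\in\cR$.
\item The class $\cL_1$ is closed under $\otimes$ if and only if $(\cE,\cM)$ is left-stable and $\eta_\ell\in\cE$ for all $\ell\in\cL$.
\item The class $\cR_1$ is closed under $\otimes$ if and only if $(\cE,\cM)$ is right-stable and $\eps_r\in\cM$ for all $r\in\cR$.
\end{enumerate}
\end{proposition}

\begin{proof}
Statements (i) and (ii) follow from \eqref{eq:sharp} and \eqref{eq:classes}.

Suppose that $\cL_1$ is closed under $\otimes$. It contains the identity cells, so whiskering preserves $\cE$. For $\ell\in\cL$ it contains the opcartesian cells $c_\ell$ and $c'_\ell$, and hence $\eta_\ell=c_\ell\otimes c'_\ell$.

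Conversely, assume the conditions in (iii). Let $\alpha\colon P\to Q$ over $(f,g)$ and $\beta\colon P'\to Q'$ over $(g,h)$ be in $\cL_1$. Then
\[(\alpha\otimes\beta)^\sharp=(\alpha^\sharp\otimes\beta^\sharp)\circ(f^*\otimes P\otimes\eta_g\otimes P'\otimes h_*).\]
Indeed, both sides are globular, and both give $\alpha\otimes\beta$ when precomposed with the opcartesian cell $c'_f\otimes P\otimes P'\otimes c_h$. The right side is a composite of whiskerings of $\eta_g$, $\alpha^\sharp$ and $\beta^\sharp$, so it lies in $\cE$. This proves (iii), and (iv) is dual.
\end{proof}

Combining the two propositions gives the classification.

\begin{theorem}\label{thm:main}
Let $(\cL,\cR)$ be an OFS on the arrows of a fibrant double category. Under the bijection \eqref{eq:classes}:
\begin{enumerate}
\item the lax DOFS extending $(\cL,\cR)$ correspond to the right-stable local OFS with $\eps_\ell\in\cE$ and $\eta_r,\eps_r\in\cM$ for all $\ell\in\cL$ and $r\in\cR$;
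\item the colax DOFS extending $(\cL,\cR)$ correspond to the left-stable local OFS with $\eta_\ell,\eps_\ell\in\cE$ and $\eta_r\in\cM$ for all $\ell\in\cL$ and $r\in\cR$;
\item the pseudo DOFS extending $(\cL,\cR)$ correspond to the local OFS satisfying both sets of conditions.
\end{enumerate}
\end{theorem}

The local OFS $(\iso,\all)$ and $(\all,\iso)$ are both left- and right-stable. They give the compatible pairs called $(\cL,\cR)_{\mathrm{extn}}$ and $(\cL,\cR)_{\mathrm{restr}}$ in \cite[Proposition 5.3]{DOFS}.

\begin{corollary}\label{cor:extn}
The pair $(\cL,\cR)_{\mathrm{extn}}$ is a lax DOFS if and only if $\eps_\ell$ is invertible for every $\ell\in\cL$. The pair $(\cL,\cR)_{\mathrm{restr}}$ is a colax DOFS if and only if $\eta_r$ is invertible for every $r\in\cR$.
\end{corollary}

\begin{remark}
These conditions have to be added to \cite[Proposition 5.3]{DOFS}, and hence to Theorem 5.4 and Corollary 5.5 there. For example, in $\Span(\Set)$ the unit cell on the surjection $2\to1$ is not an extension cell. Without the conditions, the two constructions are still the compatible pairs with the smallest and the largest left class.
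\end{remark}

We end this section with two general results that limit the possible DOFS. The first concerns the pseudo case.

\begin{proposition}\label{prop:pseudo}
Consider a pseudo DOFS on $\dD$.
\begin{enumerate}
\item For every commutative square $\ell'r=r'\ell$ with $\ell,\ell'\in\cL$ and $r,r'\in\cR$, the Beck--Chevalley cell $r^*\otimes\ell_*\to\ell'_*\otimes r'^*$ is invertible.
\item If $\eta_f,\eps_f\in\cE$, then the right factor of $f$ is a Morita equivalence.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) The Beck--Chevalley cell is the mate of $\ell_*\otimes r'_*\cong r_*\otimes\ell'_*$ under the adjunctions for $r$ and $r'$. So it is a composite of an isomorphism and whiskerings of $\eta_{r'}$ and $\eps_r$, and it lies in $\cM$. It is also the mate of the conjugate isomorphism between conjoints under the adjunctions for $\ell$ and $\ell'$. So it is a composite of an isomorphism and whiskerings of $\eta_{\ell'}$ and $\eps_\ell$, and it lies in $\cE$.

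(ii) Write $f=r\ell$. Since $\eta_r,\eps_r\in\cM$, it suffices to show that they lie in $\cE$. By \eqref{eq:sharp} we have $\eps_f=\eps_r\circ\ext_{(r,r)}(\eps_\ell)$, so $\eps_r\in\cE$ by cancellation. From $d_\ell c_\ell=U_\ell=d'_\ell c'_\ell$ we get $d_\ell,d'_\ell\in\cL_1$ by cancellation. Hence the cartesian cell $\chi=d_\ell\otimes(r_*\otimes r^*)\otimes d'_\ell$ lies in $\cL_1$. By \eqref{eq:sharp} again, $\eta_r\circ U_\ell=\chi\circ\eta_f$, and cancellation gives $\eta_r\in\cL_1$.
\end{proof}

The second result gives uniqueness of extensions. A \emph{tabulator} functor is a right adjoint $T$ of $i$ \cite{GP}. Tabulators are \emph{strong} if the counit cells $\tau_P\colon U_{TP}\to P$ are opcartesian. Strong cotabulators are defined dually.

\begin{proposition}\label{prop:tab}
If $\dD$ has strong tabulators, then an OFS $(\cL,\cR)$ on $\D_0$ has at most one lax extension, and in it a globular cell $\varphi$ lies in $\cM$ if and only if $T\varphi\in\cR$. Dually, if $\dD$ has strong cotabulators, then there is at most one colax extension.
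\end{proposition}

\begin{proof}
Since $i$ preserves left classes, $T$ preserves right classes. Conversely, let $\varphi\colon P\to Q$ be globular with $r=T\varphi\in\cR$, and let $\tau_Q$ lie over $u$. Applying \eqref{eq:sharp} to $\tau_Q\circ U_r=\varphi\circ\tau_P$ gives $\tau_Q^\sharp\circ\ext_u(\eps_r)=\varphi\circ\tau_P^\sharp$. The cells $\tau_P^\sharp$ and $\tau_Q^\sharp$ are invertible, and $\ext_u(\eps_r)\in\cM$ by Theorem~\ref{thm:main}. So $\varphi\in\cM$.
\end{proof}

\section{Bimodules and spans}\label{sec:mod}

In this section we classify the colax DOFS on bimodules in a monoidal category. We then specialize to cartesian bases, which gives spans by duality, and to additive bases.

Let $(\V,\otimes,I)$ be a monoidal category with reflexive coequalizers that are preserved by $\otimes$ in each variable. The fibrant double category $\Mod(\V)$ has monoids as objects, monoid morphisms as arrows, bimodules as proarrows and equivariant morphisms as cells. Vertical composition is the relative tensor product $\otimes_B$. For $f\colon A\to B$, the cell $\eta_f$ has underlying morphism $f$, and $\eps_f$ is the multiplication $B\otimes_AB\to B$. We call an OFS on $\V$ \emph{monoidal} if its left class is closed under $\otimes$.

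\begin{theorem}\label{thm:mod}
The colax DOFS on $\Mod(\V)$ correspond bijectively to the monoidal OFS $(\cE,\cM)$ on $\V$. An arrow lies in the left (respectively, right) class if and only if its underlying morphism lies in $\cE$ (respectively, $\cM$). A cell does so if and only if all three of its underlying morphisms do.
\end{theorem}

\begin{proof}
Take a colax DOFS, and let $(\cE,\cM)$ be its local OFS on $\Mod(\V)(I,I)=\V$. It is monoidal by left stability. The forgetful functor from $(A,B)$-bimodules to $\V$ is restriction along the units of $A$ and $B$. It is conservative and preserves both classes, so by Lemma~\ref{lem:basic}(iv) it reflects them. Thus the local OFS is determined by $(\cE,\cM)$.

For any monoidal OFS on $\V$, the preimages of $\cE$ and $\cM$ form an OFS on each category of bimodules and on the category of monoids. Indeed, if a morphism of bimodules or monoids factors as $me$ in $\V$, then the structure maps of the middle object are the diagonals of $A\otimes e\otimes B$ or $e\otimes e$ against $m$, and the unit of a monoid is transported along $e$. The axioms, and the compatibility of diagonals with the structure maps, follow from uniqueness of diagonals.

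The conditions $\eta_\ell\in\cE$ and $\eta_r\in\cM$ of Theorem~\ref{thm:main} say that the classes of the arrow OFS are contained in these preimages. By Lemma~\ref{lem:basic}(i) they are equal to them. So the whole DOFS is determined by $(\cE,\cM)$.

Conversely, let $(\cE,\cM)$ be monoidal and take the preimages. A whiskering $\varphi\otimes_BY$ is a coequalizer in $\V^\to$ of $\varphi\otimes B\otimes Y\rightrightarrows\varphi\otimes Y$, and similarly on the other side. So the local OFS is left-stable. The conditions on $\eta_\ell$ and $\eta_r$ hold by construction. For $\ell\colon A\to B$ in $\cE$ we have $\eps_\ell\circ(B\otimes_A\ell)=\id_B$, so $\eps_\ell\in\cE$ by cancellation. Hence we get a colax DOFS.

Finally, a cell $\alpha\colon X\to Y$ over $(f,g)$ has the same underlying morphism as $\alpha^\flat$, and this morphism equals $\alpha^\sharp\circ(f\otimes_AX\otimes_Bg)$. The description of the classes of cells now follows from \eqref{eq:classes} and cancellation.
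\end{proof}

\subsection{Spans}

For an OFS on a finitely complete category $\C$, the \emph{levelwise} system on $\Span(\C)$ has as its left and right cells those whose three components lie in the left and right class. It is shown in \cite[Example 3.3]{DOFS} that this is a lax DOFS.

\begin{theorem}\label{thm:span}
Let $\C$ be finitely complete. The levelwise system is the only lax DOFS on $\Span(\C)$ extending a given OFS on $\C$. It is pseudo if and only if the OFS comes from a localization. Hence the pseudo DOFS on $\Span(\C)$ correspond bijectively to the localizations of $\C$.
\end{theorem}

\begin{proof}
Let $\V$ be $\C\op$, with its coproduct as tensor product. This tensor product preserves connected colimits in each variable. Every object of $\V$ is a monoid in a unique way, every morphism is a monoid morphism, bimodules are cospans, and relative tensor products are pushouts. So $\Span(\C)$ is the dual of $\Mod(\V)$. Every OFS on $\V$ is monoidal by Lemma~\ref{lem:basic}(ii), and the first statement is the dual of Theorem~\ref{thm:mod}.

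The levelwise left class is closed under composition of spans if and only if $\cL$ is closed under pullbacks in $\C^\to$. Since $\id_1\in\cL$, this is condition (i) of Theorem~\ref{thm:chk}.
\end{proof}

\begin{example}[Spans of sets]\label{ex:spanset}
There are exactly eight lax or colax DOFS on $\Span(\Set)$: four are lax, six are colax, and two are both.

The numbers four and two come from Theorem~\ref{thm:span} and Example~\ref{ex:set}. To count the colax systems, regard spans as matrices of sets. The evaluation functors are jointly conservative restrictions, so a left-stable local OFS is computed entrywise from an OFS $(\cE_0,\cM_0)$ on $\Set$. All four of these give left-stable local OFS, as left classes are closed under coproducts. The cell $\eta_f$ is invertible if $f$ is injective. Otherwise its noninvertible entries are copies of $\varnothing\to1$.

If $\cE_0=\all$, Theorem~\ref{thm:main}(ii) says that $\cR$ consists of injections, which allows three arrow OFS. For each of the other three choices of $\cE_0$ it forces $\cL$ to consist of injections, so $\cL=\iso$, and then all the conditions hold. This gives six systems.

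In particular, (surjections, injections) has exactly two extensions, the levelwise system and the restriction system. The other two extensions proposed in \cite[Examples 5.11 and 6.12]{DOFS} are not DOFS.
\end{example}

\subsection{Additive bases}

We now assume that $\V$ is additive with cokernels, and that $\otimes$ is additive and preserves cokernels in each variable. The key point is that a cokernel can then be computed by whiskering.

\begin{lemma}\label{lem:dual}
For a right-stable local OFS on $\Mod(\V)$, each class $\cM_{A,B}$ is closed under finite colimits in the arrow category.
\end{lemma}

\begin{proof}
Direct sums are products, so it suffices to treat cokernels. Let $A'=A\oplus At$ be the monoid of dual numbers, with $t$ central and $t^2=0$. An $(A',B)$-bimodule is an $(A,B)$-bimodule $X$ with an endomorphism $t$ of square zero. There is a natural kernel sequence of $(A',B)$-bimodules
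\[0\to X\to A'\otimes_AX\to A'\otimes_AX.\]
Identifying $A'\otimes_AX$ with $X\oplus X$, its maps are $x\mapsto(tx,x)$ and $(x_0,x_1)\mapsto(-tx_0,\,x_0-tx_1)$. So if a morphism $\theta$ of $(A',B)$-bimodules restricts to a member of $\cM_{A,B}$, then it is a kernel, in the arrow category, of a morphism between two members of $\cM_{A',B}$. Therefore $\theta\in\cM_{A',B}$, and so $A\otimes_{A'}\theta\in\cM_{A,B}$.

Now let $s\colon\varphi\to\psi$ be a morphism in the arrow category with $\varphi,\psi\in\cM_{A,B}$. Let $t$ act on $\theta=\varphi\oplus\psi$ by $(x,y)\mapsto(0,sx)$. Then $A\otimes_{A'}\theta=\varphi\oplus\coker s$ lies in $\cM_{A,B}$, and so does its retract $\coker s$.
\end{proof}

Suppose in addition that $\V$ is symmetric. Following \cite{BD}, an \emph{open idempotent} is a morphism $c\colon C\to I$ such that $C\otimes c$, and hence $c\otimes C$, is invertible. We consider these up to isomorphism over $I$.

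\begin{theorem}\label{thm:additive}
The pseudo DOFS on $\Mod(\V)$ correspond bijectively to the open idempotents $C\to I$. The associated OFS on $\V$ has as right class the morphisms inverted by $C\otimes-$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:mod} and Lemma~\ref{lem:dual}, a pseudo DOFS gives an OFS on $\V$ such that both classes are closed under $\otimes$ and $\cM$ is closed under finite colimits in $\V^\to$. Conversely, such an OFS gives a pseudo DOFS, because a relative tensor product is a coequalizer of tensor products.

Take such an OFS. By the dual of Theorem~\ref{thm:chk}, $\cM$ consists of the morphisms inverted by a coreflector $\Gamma$, where $0\to\Gamma X\to X$ is the factorization of $0\to X$. Let $c\colon C\to I$ be $\Gamma I\to I$. Tensoring $0\to C\to I$ with $X$ gives a factorization of $0\to X$, so $\Gamma\cong C\otimes-$. Since $c\in\cM$, the morphism $C\otimes c$ is invertible.

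Conversely, for an open idempotent $c$ the functor $C\otimes-$ is a coreflector with counit $c\otimes-$, and it preserves finite colimits. By the dual of Theorem~\ref{thm:chk} it gives an OFS in which $\cM$ is the class of inverted morphisms, and $\cE$ is the class of morphisms whose counit square is a pushout. Both classes are closed under tensoring with an object, hence under $\otimes$. Factoring $0\to I$ recovers $c$.
\end{proof}

Let $k$ be a commutative ring, and write $\Mod(k)$ for the double category of $k$-algebras and bimodules. For an ideal $\fm=\fm^2$, a $k$-linear map is an \emph{$\fm$-almost isomorphism} if its kernel and cokernel are killed by $\fm$. These are exactly the maps inverted by $\fm\otimes_k\fm\otimes_k-$ \cite[Remark 2.1.4(i)]{GR}.

\begin{theorem}\label{thm:ring}
Let $k$ be a commutative ring.
\begin{enumerate}
\item The colax DOFS on $\Mod(k)$ correspond bijectively to the OFS on $k$-modules.
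\item An OFS $(\cL,\cR)$ on $k$-algebras has a lax extension if and only if there is an idempotent ideal $\fm$ such that $\cR$ consists of $\fm$-almost isomorphisms and every $A\to B$ in $\cL$ induces a ring epimorphism $A/\fm A\to B/\fm B$. The ideal and the extension are then unique.
\item The pseudo DOFS on $\Mod(k)$ correspond bijectively to the idempotent ideals $\fm$ of $k$. The right classes consist of the $\fm$-almost isomorphisms.
\end{enumerate}
\end{theorem}

\begin{proof}
Every module $X$ is a cokernel of a map between free modules, so $X\otimes e$ is an iterated colimit of copies of $e$ in the arrow category. Hence every OFS on $k$-modules is monoidal, and (i) follows from Theorem~\ref{thm:mod}.

We next find the right-stable local OFS. By Lemma~\ref{lem:dual}, $\cM$ is stable under pushout as well as pullback, and it satisfies both cancellation laws. So $0\to X$ lies in $\cM$ if and only if $X\to0$ does. Let $\cF_{A,B}$ be the class of $(A,B)$-bimodules $X$ with this property. A map $\varphi\colon X\to Y$ lies in $\cM$ if and only if its kernel and cokernel lie in $\cF_{A,B}$. Indeed, $\ker\varphi\to0$ is a pullback of $\varphi$ and $0\to\coker\varphi$ is a pushout of it, while $X\to\im\varphi$ is a pushout of $\ker\varphi\to0$ and $\im\varphi\to Y$ is a pullback of $0\to\coker\varphi$. The same closure properties show that $\cF_{A,B}$ is closed under submodules, quotients, extensions and products.

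By Jans' theorem \cite{Jans}, a class of $k$-modules with these four closure properties consists of the modules killed by a unique idempotent ideal. Let $\fm$ be this ideal for $\cF_{k,k}$. Restriction shows that every member of $\cF_{A,B}$ is killed by $\fm$. Conversely, a bimodule $X$ killed by $\fm$ is a quotient of $A\otimes_kX\otimes_kB$, which lies in $\cF_{A,B}$ by right stability. So $\cM$ is the class of $\fm$-almost isomorphisms.

For each idempotent ideal $\fm$, the multiplication $\fm\otimes_k\fm\to k$ is an $\fm$-almost isomorphism, hence an open idempotent. By Theorem~\ref{thm:additive} there is a pseudo DOFS whose right classes are the $\fm$-almost isomorphisms. So the right-stable local OFS correspond bijectively to the idempotent ideals. A colax DOFS is determined by its local OFS, and (iii) follows.

For (ii) we spell out Theorem~\ref{thm:main}(i). The condition $\eta_r\in\cM$ says that $r\colon A\to B$ is an almost isomorphism. Then $\eps_r\in\cM$ too, since it is a retraction of $B\otimes_Ar$.

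A surjection $X\to Y$ with kernel $K$ lies in $\cE$ if and only if $K=\fm K$. Indeed, if $K=\fm K$ then $K$ has no nonzero map to a module killed by $\fm$, and orthogonality follows. Conversely, $X\to X/\fm K$ lies in $\cE$ by what we have just shown, and $X/\fm K\to Y$ lies in $\cM$. So the latter is invertible if $X\to Y$ is in $\cE$.

Now $\eps_\ell\colon B\otimes_AB\to B$ is a split surjection of $k$-modules. Therefore $\eps_\ell\in\cE$ if and only if $\eps_\ell\otimes_kk/\fm$ is invertible. This says that $A/\fm A\to B/\fm B$ is a ring epimorphism.

It remains to recover $\fm$ from $\cR$. We claim that $\fm X=0$ if and only if the inclusion $k\to k\oplus X$ into the trivial square-zero extension lies in $\cR$. If it lies in $\cR$ then it is an almost isomorphism, so $\fm X=0$. Suppose that $\fm X=0$, and consider a square from $\ell\colon A\to B$ in $\cL$ to this inclusion, with bottom side $(p,\delta)\colon B\to k\oplus X$. The algebra maps $(p,\delta)$ and $(p,0)$ agree on $A$. So they agree modulo $\fm$, which means that $\delta=0$. Hence $p$ is the unique diagonal.
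\end{proof}

\begin{example}[Rings]
The only idempotent ideals of $\mathbb Z$ are $0$ and $\mathbb Z$. So an OFS on rings has a lax extension if and only if it is $(\all,\iso)$ or its left class consists of ring epimorphisms. The OFS (surjections, injections) has exactly two extensions: the colax system of \cite[Example 5.6]{DOFS} and the lax extension system.
\end{example}

\section{Relations}\label{sec:rel}

In this section we classify the lax and the pseudo DOFS on the double category $\Rel(\C)$ of relations in a regular category $\C$.

The globular cells of $\Rel(\C)$ are the inclusions $S\le T$ of subobjects of $A\times B$, and we identify each with its monomorphism $S\to T$. Restriction is inverse image and extension is direct image. For $f\colon A\to B$, the cell $\eta_f$ is the diagonal $A\to A\times_BA$, and $\eps_f$ is the inclusion $\im f\to B$. The domain of a relation is a strong tabulator for it. A relation with legs $p$ and $q$ is isomorphic to $p^*\otimes q_*$, so every whiskering is a composite of restrictions and extensions.

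\begin{theorem}\label{thm:rel}
An OFS $(\cL,\cR)$ on a regular category $\C$ has a lax extension to $\Rel(\C)$ if and only if:
\begin{quote}
$(*)$\quad for every $r\colon X\to Y$ in $\cR$ and every regular epimorphism $e\colon Y\to Z$, the inclusion $\im(er)\to Z$ lies in $\cR$.
\end{quote}
This extension is unique. It is pseudo if and only if $(\cL,\cR)$ comes from a localization.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:tab}, in a lax extension $\cM$ must consist of the inclusions that lie in $\cR$. This gives uniqueness. For $r$ and $e$ as in $(*)$, we have $\eps_r\in\cM$, so $\im r\to Y$ lies in $\cR$. Regard it as a globular cell between relations $Y\pro1$. Its extension along $e$ is $\im(er)\to Z$, which therefore lies in $\cR$.

Conversely, assume $(*)$. Call a subobject \emph{closed} if its inclusion lies in $\cR$, and \emph{dense} if it is contained in no proper closed subobject. Given $S\le T$, factor the inclusion as $r\ell$ and put $S'=\im r$. Then $S'$ is closed in $T$ by $(*)$, and by orthogonality it is the least closed subobject of $T$ containing $S$. As closed inclusions compose, $S$ is dense in $S'$. As they are stable under pullback, dense inclusions are orthogonal to closed ones. So (dense, closed) is an OFS on each hom-category.

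Restrictions preserve closed inclusions since $\cR$ is stable under pullback, and extensions preserve them by $(*)$. So we have a right-stable local OFS. For $r\in\cR$, the diagonal $\eta_r$ is closed by cancellation, and $\eps_r$ is closed by $(*)$. For $\ell\in\cL$, a closed subobject through which $\ell$ factors has a section by orthogonality, so $\eps_\ell$ is dense. By Theorem~\ref{thm:main} we get a lax DOFS.

Suppose that it is pseudo. A dense subobject of $T$ can be regarded as a cell between relations $T\pro1$, so left stability shows that dense subobjects are stable under pullback. The Morita equivalences in $\Rel(\C)$ are the isomorphisms. By Theorem~\ref{thm:main} and Proposition~\ref{prop:pseudo}(ii), an arrow therefore lies in $\cL$ if and only if its diagonal and its image are dense. It follows that $\cL$ is stable under pullback and contains the diagonals of its members. If $f\colon X\to Y$ and $g\colon Y\to Z$ satisfy $gf,g\in\cL$, then $f$ is the composite
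\[X\to X\times_ZY\to Y\]
of a pullback of the diagonal of $g$ and a pullback of $gf$. So $f\in\cL$, and Theorem~\ref{thm:chk} applies.

Finally, suppose that $(\cL,\cR)$ comes from a localization. By Theorem~\ref{thm:chk} the right factor of a monomorphism is a monomorphism, so the dense inclusions are those in $\cL$. They are stable under pullback, so restrictions preserve them. Extensions do so in any local OFS, and hence ours is left-stable. For $\ell\in\cL$ the diagonal $\eta_\ell$ is inverted by the reflector, so it is dense. Hence the DOFS is pseudo.
\end{proof}

Recall from \cite[A4.3--A4.5]{Ele} that the localizations of an elementary topos are its subtoposes, and that they correspond to universal closure operators. The \emph{closed} subtopos complementary to a subterminal object $W$ is the one in which the closure of $S\le X$ is $S\vee(W\times X)$.

\begin{corollary}\label{cor:topos}
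For an elementary topos $\C$, the pseudo DOFS on $\Rel(\C)$ correspond bijectively to the closed subtoposes of $\C$.
\end{corollary}

\begin{proof}
Take a subtopos whose OFS satisfies $(*)$, and let $W$ be the closure of $0\le1$. The closure of $0\le X$ is then $W\times X$. For $S\le X$, the subobject $(W\times X)+S$ of $X+S$ is closed, since closure commutes with pullback to the two summands. By $(*)$, its image $S\vee(W\times X)$ under $X+S\to X$ is closed. This image is contained in the closure of $S$, so it is the closure.

Conversely, let $a$ be the reflector onto the closed subtopos complementary to $W$. The functors $a$ and $W\times-\colon\C\to\C/W$ are left exact and jointly conservative, and $W\times aX\cong W$ for all $X$ \cite[A4.5]{Ele}. So the unit square of $f$ is a pullback if and only if $W\times f$ is invertible. This describes $\cR$, and $(*)$ holds because $W\times-$ preserves images.
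\end{proof}

\section{Profunctors}\label{sec:prof}

In this section we first find the colax and pseudo DOFS on enriched profunctors. We then classify the lax DOFS on ordinary profunctors, where new examples appear.

Let $\V$ be a B\'enabou cosmos, that is, a complete and cocomplete symmetric monoidal closed category. The double category $\V$-$\Prof$ has small $\V$-categories as objects, $\V$-functors as arrows, and $\V$-functors $A\op\otimes B\to\V$ as proarrows $A\pro B$. Restriction is precomposition and extension is left Kan extension. For $f\colon A\to B$, the cells $\eta_f$ and $\eps_f$ have components
\[A(a,a')\to B(fa,fa'),\qquad\int^aB(b,fa)\otimes B(fa,b')\to B(b,b').\]
We write $\I$ for the unit $\V$-category.

\begin{theorem}\label{thm:vprof}
Let $(\cL,\cR)$ be an OFS on the category of small $\V$-categories.
\begin{enumerate}
\item It has a colax extension if and only if there is a monoidal OFS $(\cE,\cM)$ on $\V$ such that, for all $\ell\in\cL$ and $r\in\cR$, the components of $\eta_\ell$ and $\eps_\ell$ lie in $\cE$ and those of $\eta_r$ lie in $\cM$. The extension is then unique.
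\item It has a pseudo extension if and only if $\cL$ or $\cR$ consists of Morita equivalences.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) The evaluation functors are the restrictions along $\V$-functors out of $\I$, and they are jointly conservative. As in the proof of Theorem~\ref{thm:mod}, a left-stable local OFS is therefore computed pointwise from a monoidal OFS on $\V$. Conversely, the pointwise classes of a monoidal OFS form a local OFS, and it is left-stable because a coend is a colimit of tensor products. Now apply Theorem~\ref{thm:main}(ii). Uniqueness follows from Proposition~\ref{prop:tab}, since the collage of a profunctor is a strong cotabulator.

(ii) If one class consists of Morita equivalences, then one of the local OFS $(\iso,\all)$ and $(\all,\iso)$ satisfies all the conditions of Theorem~\ref{thm:main}.

Conversely, take a pseudo extension, with associated OFS $(\cE,\cM)$ on $\V$. Let $\Lambda$ be the free $\V$-category on a span. A span in $\V^\to$ between members of $\cM$ is a cell in $\cM_{\I,\Lambda}$, and its extension along $\Lambda\to\I$ is its pushout. So $\cM$ is closed under finite colimits in $\V^\to$. By the dual of Theorem~\ref{thm:chk}, $gf,f\in\cM$ imply $g\in\cM$.

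Now factor the $\V$-functor $\varnothing\to\I$ as $r\ell$, with middle object $X$. If $X$ has no objects, then $\eps_r$ is $0\to I$. By right stability $0\to Y$ lies in $\cM$ for every $Y$, and so $\cM=\all$. Hence $\cE=\iso$, and $\cL$ consists of Morita equivalences. If $X$ has an object $x$, then $0\to X(x,x)$ is a component of $\eps_\ell$ and lies in $\cE$. The identity of $x$ and the action of $r$ exhibit $I$ as a retract of $X(x,x)$. So $0\to I$ lies in $\cE$, and left stability and cancellation give $\cE=\all$. Hence $\cR$ consists of Morita equivalences.
\end{proof}

From now on $\V=\Set$, and we write $\Prof$ for the double category.

\begin{lemma}\label{lem:morita}
Let $(\cL,\cR)$ be an OFS on $\Cat$.
\begin{enumerate}
\item If $\cL$ consists of fully faithful functors, then $\cL=\iso$.
\item If $\cR$ contains a noninvertible Morita equivalence, then it contains the inclusion $\{0\}\to\two$.
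\end{enumerate}
\end{lemma}

\begin{proof}
(i) Suppose that $\ell\colon A\to B$ in $\cL$ identifies objects $a\ne a'$. By fullness there is $u\colon a\to a'$ with $\ell u=\id$. Let $\chi$ be the characteristic function of $\{a'\}$, and define a functor $F$ from $A$ to the group $\mathbb Z$ by sending each morphism $x\to y$ to $\chi(y)-\chi(x)$. The pushout of $\ell$ along $F$ lies in $\cL$. It sends $Fu=1$ to an identity, so it is not faithful, a contradiction. Thus every member of $\cL$ is injective on objects. Applying this to the codiagonal $B+_AB\to B$, which lies in $\cL$ by cancellation, shows that $\ell$ is also surjective on objects.

(ii) Let $s\colon A\to B$ be such a functor. It is fully faithful, so it is not bijective on objects. If it identifies two objects, then its fibre $G$ over their image is an indiscrete category with at least two objects. Since $G\to1$ lies in $\cR$, so does every functor $1\to G$, and $\{0\}\to\two$ is a pullback of such a functor. Otherwise $s$ is injective on objects and misses an object $b$. As $\eps_s$ is surjective, there is a morphism $sa\to b$. The pullback of $s$ along the corresponding functor $\two\to B$ is $\{0\}\to\two$.
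\end{proof}

\begin{corollary}\label{cor:prof}
The only pseudo DOFS on $\Prof$ are the two trivial ones. An OFS $(\cL,\cR)$ on $\Cat$ has a colax extension if and only if one of the following holds.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\cL=\iso$.
\item Every $r\in\cR$ is faithful. Every $\ell\colon A\to B$ in $\cL$ is full, and every object of $B$ is a retract of some $\ell a$.
\item Every $r\in\cR$ is bijective on each nonempty hom-set. For every $\ell\colon A\to B$ in $\cL$, the set $A(a,a')$ is nonempty whenever $B(\ell a,\ell a')$ is, and every object $b$ admits morphisms $b\to\ell a\to b$ for some $a$.
\item Every $r\in\cR$ is fully faithful.
\end{enumerate}
\end{corollary}

\begin{proof}
The inclusion $\{0\}\to\two$ is not a Morita equivalence, since its counit has the component $\varnothing\to1$ at $(1,1)$. So the first statement follows from Theorem~\ref{thm:vprof} and Lemma~\ref{lem:morita}. The four cases are Theorem~\ref{thm:vprof}(i) for the four OFS of Example~\ref{ex:set}, all of which are monoidal. In case (a) we use Lemma~\ref{lem:morita}(i).
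\end{proof}

We turn to lax DOFS. Let $\mathcal X$ be $\Cat$ or one of the categories $\Prof(A,B)$. The connected components functor $\pi_0\colon\mathcal X\to\Set$ is left adjoint to the functor $\Delta$ giving discrete categories or constant profunctors. On $\Prof(A,B)$ these are extension and restriction along $(A\to1,B\to1)$. In particular $\pi_0$ inverts opcartesian cells. Since $\pi_0U_A=\pi_0A$, we get $\pi_0\eps_f\cong\pi_0f$.

An OFS $(\cE_0,\cM_0)$ on $\Set$ has a \emph{$\pi_0$-lift} to $\mathcal X$. Its left class is $\pi_0^{-1}\cE_0$. Its right class consists of the pullbacks of the morphisms $\Delta m$ with $m\colon S\to T$ in $\cM_0$. Up to isomorphism, these are the morphisms
\begin{equation}\label{eq:cover}
\coprod_{s\in S}Y_{m(s)}\longrightarrow\coprod_{t\in T}Y_t
\end{equation}
for arbitrary families $(Y_t)_{t\in T}$. The two classes are orthogonal by adjointness. To factor $f\colon X\to Y$, factor $\pi_0f$ as $me$ and pull $\Delta m$ back along $Y\to\Delta\pi_0Y$; the resulting object has the domain of $m$ as its set of components.

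\begin{theorem}\label{thm:five}
There are exactly five right-stable local OFS on $\Prof$: the system $(\iso,\all)$, and the $\pi_0$-lifts of the four OFS on $\Set$.
\end{theorem}

\begin{proof}
Whiskering preserves coproducts, and so it preserves morphisms of the form \eqref{eq:cover}. Thus the five families are right-stable, and they are clearly distinct. Let $(\cE,\cM)$ be any right-stable local OFS. Call a natural transformation \emph{equifibred} if all its naturality squares are pullbacks.

\emph{Case 1: every cell in $\cM$ is equifibred.} Let $\varphi\in\cM_{A,B}$. Adjoin a new initial object to $A$ and a new terminal object to $B$, obtaining $A'$ and $B'$. Then $A'^{\mathrm{op}}\times B'$ has a terminal object. The extension of $\varphi$ along the full inclusions agrees with $\varphi$ on $A\op\times B$, and its component at the terminal object is $\pi_0\varphi$. This extension lies in $\cM$, so it is equifibred. Hence $\varphi$ is a pullback of $\Delta\pi_0\varphi$, and $\pi_0\varphi\in\cM_{1,1}$. Conversely, every pullback of $\Delta m$ with $m\in\cM_{1,1}$ lies in $\cM$. So $(\cE,\cM)$ is the $\pi_0$-lift of $(\cE_{1,1},\cM_{1,1})$.

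\emph{Case 2: some $\varphi\colon P\to Q$ in $\cM$ is not equifibred.} We show that $\cM=\all$. Some naturality square in only one of the two variables fails to be a pullback. The involution $A\mapsto A\op$ exchanges the variables and carries right-stable local OFS to right-stable local OFS, so we may assume that it is the second variable. Then there are an object $a$, a morphism $u\colon b\to b'$ and an element $q\in Q(a,b)$ such that the function $x\colon X_0\to X_1$ from the fibre of $\varphi$ over $q$ to the fibre over $uq$ is not bijective.

The category $\Prof(1,\two)$ is the category of functions. Restrict $\varphi$ along $a\colon1\to A$ and $u\colon\two\to B$, and pull back along the point $(q,uq)$. This shows that $x\to1$ lies in $\cM_{1,\two}$, where $1$ is the terminal object. Let $K$ be the object $(\varnothing\to1)$. We claim that $K\to1$ lies in $\cM_{1,\two}$.
\begin{itemize}
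\item If $x$ is not injective, then $K$ is the equalizer of two maps $1\rightrightarrows x$, and the claim follows from closure under limits.
\item If $X_0$ is empty, then $X_1$ is not, and $K$ is a retract of $x$.
\item Otherwise $x$ misses some $t\in X_1$. Evaluation shows that $X_1\to1$ lies in $\cM_{1,1}$, so $t\colon1\to X_1$ does too, by cancellation. The pullback of $\Delta t$ along the evident map $x\to\Delta X_1$ is a map $K\to x$ in $\cM_{1,\two}$. Composing with $x\to1$ proves the claim.
\end{itemize}

Now let $\psi\colon Y\to Z$ be any morphism in any $\Prof(A,B)$, and put $C=A\times\two$. Restrict $K\to1$ along $C\to1$ and the projection $C\to\two$, and pull back along $U_C\to1$. We obtain an inclusion $J\to U_C$ in $\cM_{C,C}$, where $J(c,c')=C(c,c')$ if $c'$ lies over $1$ and $J(c,c')=\varnothing$ otherwise. There is an isomorphism $J((a,0),-)\cong C((a,1),-)$, under which the inclusion into $C((a,0),-)$ is precomposition with $(a,0)\to(a,1)$.

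Define $N\colon C\pro B$ by $N((a,1),b)=Y(a,b)$ and $N((a,0),b)=Z(a,b)$, with $0\to1$ acting by $\psi$. The whiskered cell $J\otimes N\to N$ lies in $\cM$. By the Yoneda lemma, its restriction along $A\cong A\times\{0\}\to C$ is $\psi$. Hence $\psi\in\cM$.
\end{proof}

The functors $f$ with $\eps_f$ invertible are the \emph{lax epimorphisms} of \cite{AESV}.

\begin{theorem}\label{thm:laxprof}
An OFS $(\cL,\cR)$ on $\Cat$ has a lax extension to $\Prof$ if and only if either $\cL$ consists of lax epimorphisms, or $(\cL,\cR)$ is the $\pi_0$-lift of one of the four OFS on $\Set$. The extension is unique.
\end{theorem}

\begin{proof}
We go through the five local OFS of Theorem~\ref{thm:five}. For $(\iso,\all)$, Corollary~\ref{cor:extn} gives the first alternative.

Let $(\cE,\cM)$ be the $\pi_0$-lift of $(\cE_0,\cM_0)$, and let $(\cL^\pi,\cR^\pi)$ be the $\pi_0$-lift to $\Cat$. Since $\pi_0\eps_f\cong\pi_0f$, we have $\eps_f\in\cE$ if and only if $f\in\cL^\pi$. If $r$ has the form \eqref{eq:cover}, then $\eps_r$ is a pullback of $\Delta m$, and $\eta_r$ is a pullback of $\Delta$ applied to the diagonal $S\to S\times_TS$. That diagonal lies in $\cM_0$ by cancellation. So $(\cL^\pi,\cR^\pi)$ satisfies the conditions of Theorem~\ref{thm:main}(i).

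Suppose that $(\cL,\cR)$ also satisfies them. Then $\cL\subseteq\cL^\pi$, so $\cR^\pi\subseteq\cR$. We first show that any $s\in\cR$ with $\pi_0s$ bijective is invertible. The cell $\eps_s$ lies in $\cE\cap\cM$, so it is invertible. By a triangle identity, the extension $s^*\otimes\eta_s$ of $\eta_s$ is then invertible. So $\pi_0\eta_s$ is bijective, and $\eta_s$ also lies in $\cE\cap\cM$. Thus $s$ is a Morita equivalence. This argument also shows that $\{0\}\to\two$ is not in $\cR$, so $s$ is invertible by Lemma~\ref{lem:morita}(ii).

For an arbitrary $r\in\cR$ we have $\pi_0r\cong\pi_0\eps_r\in\cM_0$. So $r=r's$ with $r'\in\cR^\pi$ and $\pi_0s$ bijective. By cancellation $s\in\cR$, so $s$ is invertible. Hence $\cR=\cR^\pi$.

The four $\pi_0$-lifts to $\Cat$ are distinct, as one sees on discrete categories. Their left classes all contain $\{0\}\to\two$, which is not a lax epimorphism. So the five cases are mutually exclusive, and the extension is unique.
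\end{proof}

\begin{example}[Factorization systems on $\Cat$]
The system (bijective on objects, fully faithful) has a colax extension, by case (d) of Corollary~\ref{cor:prof}. The lax epimorphism factorization system of \cite{LS} has a lax extension.

The comprehensive factorization system (final functors, discrete fibrations) \cite{SW} has neither. Its left class contains $\{1\}\to\two$, which is not a lax epimorphism and rules out (a), (b) and (c). Its right class contains $1+1\to1$, which rules out (d), and $\{0\}\to\two$, which rules out the $\pi_0$-lifts.

The (strong epi, mono) system considered in \cite[Example 5.9]{DOFS} has neither, for the same reasons. Its left class contains $1+1\to1$, and its right class contains $1+1\to\two$ and $\{0\}\to\two$.
\end{example}

\section{Double fibrations and weak factorization systems}\label{sec:fib}

In this section we give two applications, concerning double fibrations and the factorization systems of homotopy theory.

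A double fibration $F\colon\dD\to\mathbb B$ \cite{CLPS} is a strict double functor such that $F_0$ and $F_1$ are cloven fibrations, $\src$ and $\tgt$ preserve the cleavages, and $i$ and $\otimes$ preserve cartesian morphisms. The arrows and cells inverted by $F$, together with the cartesian ones, form a pseudo DOFS on $\dD$ \cite[Corollary 6.4]{DOFS}. The dual holds for double opfibrations. Theorems~\ref{thm:span} and~\ref{thm:additive} show that on spans and on additive bimodules \emph{every} pseudo DOFS has this shape, in the sense that one of its classes consists of the arrows and cells inverted by a reflector or coreflector. They also restrict the double fibrations that can exist.

\begin{corollary}
Let $\dD$ be $\Prof$, $\Span(\Set)$, $\Rel(\Set)$ or $\Mod(\mathbb Z)$. A double fibration or opfibration with domain $\dD$ either inverts all arrows and cells, or reflects the invertibility of arrows and cells.
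\end{corollary}

\begin{proof}
By Corollary~\ref{cor:prof}, Theorem~\ref{thm:span}, Corollary~\ref{cor:topos} and Theorem~\ref{thm:ring}, each of these double categories has only the two trivial pseudo DOFS.
\end{proof}

\begin{example}
The image functor $\Span(\Set)\to\Rel(\Set)$ used in \cite[Example 6.12]{DOFS} is therefore not a double fibration. One can see this directly. An inclusion between jointly monic spans is cartesian for this functor. But if we whisker the inclusion of a one-element relation in the total relation $1\pro2$ with the total relation $2\pro1$, we get a map $1\to2$ between spans $1\pro1$, and this is not cartesian.
\end{example}

With Quillen model structures in mind, one might drop the uniqueness of diagonals from the definition of a DOFS and keep everything else. If the chosen factorizations are trivial on identities and strictly preserved by $\src$ and $\tgt$, then globular cells have globular factorizations. Our last result shows that in the main examples uniqueness is then forced on arrows.

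\begin{proposition}
Let $\dD$ be fibrant, and let $(\cL,\cR)$ and $(\cL_1,\cR_1)$ be weak factorization systems on $\D_0$ and $\D_1$. Suppose that $i$ preserves both classes, and that every globular cell has an $(\cL_1,\cR_1)$-factorization into globular cells. Let $w$ and $w'$ be diagonals of a square $ru=v\ell$, with $\ell\colon A\to B$ in $\cL$ and $r\colon X\to Y$ in $\cR$. Then there is a cell $\theta\colon U_B\to U_X$ over $(w,w')$ with $\theta\circ U_\ell=U_u$. If $\dD$ is $\Span(\C)$, $\Rel(\C)$ or $\Mod(\V)$, then $(\cL,\cR)$ is orthogonal.
\end{proposition}

\begin{proof}
Write $U_\ell=\eps_\ell\gamma$ with $\gamma$ opcartesian, and take a globular factorization $\eps_\ell=\mu\lambda$. Lifting $U_\ell$ against $\mu$ gives a cell $\sigma$ with $\mu\sigma=\id$ and $\sigma U_\ell=\lambda\gamma$. Then $\sigma$ is globular, and $\sigma\eps_\ell=\lambda$ since $\gamma$ is opcartesian. So $\eps_\ell$ is a retract of $\lambda$, and it lies in $\cL_1$. Dually $\eta_r\in\cR_1$, and so its pullback $\res_{(w,w')}\eta_r$ lies in $\cR_1$.

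As in \eqref{eq:square}, the square $U_rU_u=U_vU_\ell$ and the diagonal $(w,w')$ of its boundary give a square of globular cells from $\eps_\ell$ to $\res_{(w,w')}\eta_r$. It has a diagonal, which is necessarily globular. This diagonal corresponds to the required cell $\theta$.

In $\Span(\C)$ and $\Rel(\C)$, a cell $U_B\to U_X$ over $(w,w')$ exists only if $w=w'$. In $\Mod(\V)$, the morphism $\theta\colon B\to X$ is left linear along $w$ and right linear along $w'$, and it preserves the unit because $\theta\ell=u$. Hence $w=\theta=w'$.
\end{proof}

A double categorical theory of model structures that covers these examples must therefore relax the condition on the unit functor or the condition on chosen factorizations.

\begin{thebibliography}{99}

\bibitem{DOFS} C.~B. Aberl\'e, E. Caviglia, M. Kukla, R. Maldonado, L. Mesiti, D. Pronk, T. Ralaivaosaona, \emph{Double orthogonal factorization systems}, arXiv:2509.26343. Numbered references are to the version of September 2025.

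\bibitem{AESV} J. Ad\'amek, R. El Bashir, M. Sobral, J. Velebil, \emph{On functors which are lax epimorphisms}, Theory Appl. Categ. 8 (2001), 509--521.

\bibitem{AHS} J. Ad\'amek, H. Herrlich, G.~E. Strecker, \emph{Abstract and Concrete Categories}, Wiley, 1990.

\bibitem{BD} M. Boyarchenko, V. Drinfeld, \emph{Character sheaves on unipotent groups in positive characteristic: foundations}, Selecta Math. 20 (2014), 125--235.

\bibitem{CM} P. Cagne, P.-A. Melli\`es, \emph{On bifibrations of model categories}, Adv. Math. 370 (2020), 107205.

\bibitem{CHK} C. Cassidy, M. H\'ebert, G.~M. Kelly, \emph{Reflective subcategories, localizations and factorization systems}, J. Austral. Math. Soc. Ser. A 38 (1985), 287--329.

\bibitem{CLPS} G. Cruttwell, M. Lambert, D. Pronk, M. Szyld, \emph{Double fibrations}, Theory Appl. Categ. 38 (2022), 1326--1394.

\bibitem{FK} P.~J. Freyd, G.~M. Kelly, \emph{Categories of continuous functors, I}, J. Pure Appl. Algebra 2 (1972), 169--191.

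\bibitem{GR} O. Gabber, L. Ramero, \emph{Almost Ring Theory}, Lecture Notes in Math. 1800, Springer, 2003.

\bibitem{GP} M. Grandis, R. Par\'e, \emph{Limits in double categories}, Cahiers Topologie G\'eom. Diff\'erentielle Cat\'eg. 40 (1999), 162--220.

\bibitem{HN} K. Hoshino, H. Nasu, \emph{Double categories of relations relative to factorisation systems}, arXiv:2310.19428.

\bibitem{Jans} J.~P. Jans, \emph{Some aspects of torsion}, Pacific J. Math. 15 (1965), 1249--1259.

\bibitem{Ele} P.~T. Johnstone, \emph{Sketches of an Elephant}, Vol. 1, Oxford University Press, 2002.

\bibitem{LMRSW} Y.~L. Liu, A. Mazel-Gee, D. Reutter, C. Stroppel, P. Wedrich, \emph{A braided monoidal $(\infty,2)$-category of Soergel bimodules}, arXiv:2401.02956.

\bibitem{LS} F. Lucatelli Nunes, L. Sousa, \emph{On lax epimorphisms and the associated factorization}, arXiv:2109.09836.

\bibitem{LW} R.~B.~B. Lucyshyn-Wright, \emph{Enriched factorization systems}, Theory Appl. Categ. 29 (2014), 475--495.

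\bibitem{Sch} P. Schultz, \emph{Regular and exact (virtual) double categories}, arXiv:1505.00712.

\bibitem{Shu} M. Shulman, \emph{Framed bicategories and monoidal fibrations}, Theory Appl. Categ. 20 (2008), 650--738.

\bibitem{Sta} A.~E. Stanculescu, \emph{Bifibrations and weak factorisation systems}, Appl. Categ. Structures 20 (2012), 19--30.

\bibitem{SW} R. Street, R.~F.~C. Walters, \emph{The comprehensive factorization of a functor}, Bull. Amer. Math. Soc. 79 (1973), 936--941.

\end{thebibliography}

\end{document}
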